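\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Rigidity for Poisson actions]{Rigidity of connected compact group actions on Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when two close actions of a compact Lie group $G$ on a compact Poisson manifold are conjugate by a Poisson diffeomorphism. Miranda, Monnier and Zung proved this for Hamiltonian actions of semisimple groups, with closeness measured in a number of derivatives that grows with the dimension. We prove it for all Poisson actions of a connected $G$, and we give a counterexample for every disconnected $G$. The positive result holds in any closed subgroup of the diffeomorphism group and uses twenty derivatives. If $G$ is connected and one of the two actions is Hamiltonian, then $C^1$-closeness is enough and the conjugacy is Hamiltonian. This last statement is false for $C^0$-closeness.
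\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Palais \cite{Palais}, two $C^1$-close actions of a compact Lie group on a compact manifold are conjugate. When both actions preserve a geometric structure, one wants a conjugacy that preserves it too. For a symplectic form, Moser's path method corrects the diffeomorphism of Palais. For a Poisson structure this breaks down, because the segment between two Poisson tensors need not consist of Poisson tensors.

Ginzburg \cite{Ginzburg} proved that a smooth path of Poisson actions stays in one conjugacy class. Whether close Poisson actions are conjugate was left open; see \cite{Ginzburg,GGK} and the discussion in \cite{MMZ}. The linearized problem is solved by averaging. The Nash--Moser method, however, needs smoothing operators, and none are known for the space of Poisson vector fields in general. Miranda, Monnier and Zung \cite{MMZ} overcame this for Hamiltonian actions of compact semisimple groups, where one can smooth the Hamiltonians.

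Here we answer the general question: \emph{all Poisson actions of a compact Lie group on compact manifolds are rigid if and only if the group is connected.} The positive half does not use the Poisson structure. We show that two $C^{20}$-close actions of a connected compact group are conjugate inside the closure of the group they generate. Smoothing operators are replaced by finite products of elements of that group, and the number of factors plays the role of the smoothing parameter.

For Hamiltonian actions we reach the hypothesis of Palais. \emph{Every Poisson action that is $C^1$-close to a Hamiltonian action of a connected compact group is conjugate to it by a Hamiltonian diffeomorphism.} The group need not be semisimple, and the second action is not assumed to be Hamiltonian or even tangent to the symplectic leaves. In particular, the theorem of \cite{MMZ} holds for $C^2$-close momentum maps. This proof is geometric and independent of the first one.

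Several ingredients are classical. Fast iteration with approximate solutions of the linearized equation is due to Moser \cite{Moser}. Replacing an average by a random sample is Maurey's empirical method \cite{Pisier}. Conjugating actions by a centre of mass is the method of Grove and Karcher \cite{GK}; see also \cite{Weinstein}. Working on the symplectic groupoid is suggested, when that groupoid is compact, at the end of \cite[Section 4]{MMZ}. For the relation between bisections and the path method, see \cite{AM}.

\medskip
\noindent{\bf Organization of this paper.} Section 2 recalls the earlier theorems and Section 3 states ours. Section 4 shows how to imitate averaging by finite products. The rigidity theorems are proved in Section 5, and the counterexamples are built in Section 6. Two appendices contain the construction of a connection adapted to a Poisson tensor and the estimates for long products of diffeomorphisms.

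\section{Known rigidity theorems}

Manifolds have no boundary, and all maps and actions are $C^\infty$. We regard a Poisson tensor as a map $\pi:T^*M\to TM$, and write $X_h=\pi\,dh$ and $\{h,k\}=X_hk$. A \emph{Poisson action} $\rho$ of $G$ is an action by Poisson diffeomorphisms. Its generators are $\xi_M(x)=\frac{d}{dr}\big|_{r=0}\rho(\exp(-r\xi))x$. It is \emph{Hamiltonian} if $\xi_M=X_{\lambda_\xi}$ for an equivariant map $\lambda:M\to\fg^*$, the \emph{momentum map}. Then $\lambda$ is a Poisson map: $\{\lambda_\xi,\lambda_{\xi'}\}=\lambda_{[\xi,\xi']}$. A \emph{Hamiltonian diffeomorphism} is the time-one map of $X_{h_\sigma}$ for a smooth function $h$ on $[0,1]\times M$.

\begin{thm}[Ginzburg \cite{Ginzburg}]
In a smooth one-parameter family of Poisson actions of a compact Lie group on a compact Poisson manifold, all members are conjugate by Poisson diffeomorphisms.
\end{thm}

\begin{thm}[Miranda--Monnier--Zung \cite{MMZ}]\label{thm:MMZ}
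Let $M$ be a compact Poisson manifold, $\fg$ a compact semisimple Lie algebra and $\lambda:M\to\fg^*$ a Poisson map. There are an integer $l$ and constants $\alpha,\beta>0$ such that every Poisson map $\mu:M\to\fg^*$ with $\|\mu-\lambda\|_{2l-1}\le\alpha$ and $\|\mu-\lambda\|_l\le\beta$ satisfies $\mu\circ\psi=\lambda$ for some diffeomorphism $\psi$.
\end{thm}

The integer $l$ given by the proof grows with $\dim M$. The same paper contains local and semilocal versions. Its normal form theorem was later applied by Esposito and Miranda \cite{EM} to momentum maps and infinitesimal momentum maps of compact semisimple Poisson--Lie groups. Monnier \cite{Monnier} applied it to compact semisimple actions on presymplectic manifolds of constant rank, for which he constructed special smoothing operators. The dependence of this kind of argument on the tameness of the automorphism group is also pointed out by Fisher \cite{Fisher}.

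\section{Rigidity of Poisson and Hamiltonian actions}

\subsection{Distances between actions}

Fix an action $\rho_0$ of a compact Lie group $G$ on a compact manifold $M$. By the Mostow--Palais theorem \cite{Mostow,PalaisEmb}, we may assume that $M$ is an invariant submanifold of an orthogonal representation $\bV$, with the induced metric. We write $gx$ for $\rho_0(g)x$, and $\|\cdot\|_k$ for the $C^k$-norm. For a second action $\rho$ put
\[
f_g=\rho_0(g)^{-1}\circ\rho(g),\qquad u(g,x)=f_g(x)-x\in\bV,
\]
\[
E_k(\rho)=\|u\|_{C^k(G\times M)},\qquad \eta(\rho)=\sup_{g\in G}\|f_g-\id\|_1 .
\]
We say that $\rho$ is $C^k$-close to $\rho_0$ if $E_k(\rho)$ is small. Smallness of $\eta(\rho)$ follows from $C^1$-closeness. The group $\Diff(M)$ carries the $C^\infty$ topology.

\subsection{The results}

\subsubsection{Global rigidity: arbitrary actions}

\begin{thm}\label{thm:closed}
Let $\rho_0$ be an action of a connected compact Lie group $G$ on a compact manifold $M$. For every $\Lambda>0$ there is $\kappa>0$ with the following property. Let $\rho$ be an action with
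\[
E_{20}(\rho)\le\Lambda\quad\text{and}\quad E_0(\rho)\le\kappa,
\]
and let $\cA\subset\Diff(M)$ be any closed subgroup containing $\rho_0(G)$ and $\rho(G)$. Then there is $\Psi\in\cA$ such that $\Psi\circ\rho(g)=\rho_0(g)\circ\Psi$ for all $g$. It is joined to the identity by a continuous path in $\cA$.
\end{thm}

The constant $\kappa$ does not depend on $\cA$. One can take for $\cA$ the automorphism group of any family of tensors, distributions or closed subsets. For instance, the global theorem of \cite{Monnier} holds without the constant rank hypothesis. For Poisson structures we obtain the following.

\begin{thm}\label{thm:poisson}
Let $G$ be a compact Lie group.
\begin{itemize}
\item[(a)] Suppose that $G$ is connected, and let $\rho_0$ be a Poisson action on a compact Poisson manifold. Every Poisson action sufficiently $C^{20}$-close to $\rho_0$ is conjugate to $\rho_0$ by a Poisson diffeomorphism.
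\item[(b)] Suppose that $G$ is not connected. On some compact connected regular Poisson manifold there are Poisson actions $\rho_n\to\rho_0$, converging in $C^\infty$, such that no $\rho_n$ with $n\ge1$ is conjugate to $\rho_0$ by a Poisson diffeomorphism.
\end{itemize}
\end{thm}

\subsubsection{Global rigidity: Hamiltonian actions}

\begin{thm}\label{thm:ham}
Let $\rho_0$ be a Hamiltonian action of a connected compact Lie group on a compact Poisson manifold. There is $\kappa>0$ such that every Poisson action $\rho$ with $\eta(\rho)\le\kappa$ is conjugate to $\rho_0$ by a Hamiltonian diffeomorphism. In particular, $\rho$ is Hamiltonian.
\end{thm}

\begin{cor}\label{cor:moment}
In Theorem \ref{thm:MMZ} it suffices that $\|\mu-\lambda\|_2$ be small, and $\psi$ can be taken to be a Hamiltonian diffeomorphism.
\end{cor}

\begin{proof}
The maps $\lambda$ and $\mu$ generate actions $\rho_0$ and $\rho$ of the compact simply connected group of $\fg$. By Gronwall's lemma, $\eta(\rho)\le C\|\mu-\lambda\|_2$. Theorem \ref{thm:ham} gives a Hamiltonian $\psi$ such that $\mu\circ\psi$ generates $\rho_0$. The components of $\mu\circ\psi-\lambda$ are then Casimirs, so
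\[
\mu_{[\xi,\xi']}\circ\psi=\{\mu_\xi\circ\psi,\mu_{\xi'}\circ\psi\}=\{\lambda_\xi,\lambda_{\xi'}\}=\lambda_{[\xi,\xi']}.
\]
Since $[\fg,\fg]=\fg$, we get $\mu\circ\psi=\lambda$.
\end{proof}

\begin{prop}\label{prop:C0}
Theorem \ref{thm:ham} is false with $E_0(\rho)$ in place of $\eta(\rho)$, even for Hamiltonian circle actions whose momentum maps are $C^0$-close.
\end{prop}

\subsubsection{Local and semilocal rigidity}

Now $M$ need not be compact. A \emph{local action} on an open set $U$ is a map $\rho:G\times U\to M$ such that $\rho(e)=\id$ and $\rho(g)\rho(h)x=\rho(gh)x$ whenever $\rho(h)x\in U$. For relatively compact $U$ we define $E_k$ and $\eta$ over $U$, by embedding equivariantly an invariant neighbourhood of $\overline U$.

\begin{thm}\label{thm:semilocal}
Let $\rho_0$ be a Poisson action of a connected compact Lie group on $M$. Let $K$ be a compact invariant set, for instance a fixed point, and $U$ a relatively compact invariant open neighbourhood of $K$. There are $\kappa>0$ and an invariant open neighbourhood $U'$ of $K$ with the following property. Let $\rho$ be a local Poisson action on $U$, and assume that
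\begin{itemize}
\item[(a)] $E_{20}(\rho)\le\kappa$, or
\item[(b)] $\rho_0$ has a momentum map $\lambda$ and $\eta(\rho)\le\kappa$.
\end{itemize}
Then there is an open Poisson embedding $\psi:U'\to U$ with $\psi\circ\rho_0(g)=\rho(g)\circ\psi$.

If $\fg$ is semisimple and $\rho_0$ has a momentum map $\lambda$, then every Poisson map $\mu:U\to\fg^*$ with $\|\mu-\lambda\|_2\le\kappa$ satisfies $\mu\circ\psi=\lambda$ for an open Poisson embedding $\psi:U'\to U$.
\end{thm}

\begin{rem}
Two questions of regularity remain. The number $20$ comes from the iteration, and we do not know whether Theorem \ref{thm:poisson}(a) holds for $C^1$-close actions when neither is Hamiltonian. We also do not know whether $\|\cdot\|_2$ can be replaced by $\|\cdot\|_1$ in Corollary \ref{cor:moment}.
\end{rem}

\section{Infinitesimal rigidity and finite products}\label{sec:words}

In this section $G$ is connected and has a bi-invariant metric. We write $E_k=E_k(\rho)$. The constants $C$ and $C_k$ depend neither on $\rho$ nor on the integer $N$ below.

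Infinitesimal rigidity is proved by averaging with the normalized Haar measure. The nonlinear form of that average is
\[
w=\int_Gu(g,\cdot)\,dg,\qquad F=\id+w=\int_Gg^{-1}\rho(g)\,dg\ :\ M\to\bV .
\]
By invariance of the measure,
\begin{equation}\label{eq:F}
F(\rho(h)x)=hF(x).
\end{equation}
The map $F$ has no reason to preserve any structure. We shall approximate it by a product of maps $f_g^{\pm1}$. This requires a quadrature formula on $G$ whose weights are $\pm1$, and it is here that connectedness is used.

\begin{lem}\label{lem:quad}
For every $N\ge2$ there are smooth paths $h_1,\dots,h_N:[0,1]\to G$, of length at most $C/N$, such that the functions $d_i=u(h_i(1),\cdot)-u(h_i(0),\cdot)$ satisfy
\[
\Big\|\sum_{i=1}^Nd_i-w\Big\|_0\le C\Big(E_1\sqrt{\frac{\log N}N}+\frac{E_2}N\Big).
\]
\end{lem}

\begin{proof}
Choose a Borel map $\xi:G\to\fg$ with $\exp\xi(g)=g$ and $|\xi(g)|\le\diam G$. Let $(g_i,r_i)$, $1\le i\le N$, be independent and uniformly distributed in $G\times[0,1]$. Put
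\[
Y_i(x)=\frac{d}{dr}\Big|_{r=r_i}u(\exp r\xi(g_i),x).
\]
Since $u(e,x)=0$, the expectation of $Y_i(x)$ is $w(x)$. Moreover $\|Y_i\|_0\le CE_1$ and $\|Y_i\|_1\le CE_2$.

Hoeffding's inequality \cite{Hoeffding} says that the mean of $N$ independent real variables bounded by $b$ deviates from its expectation by more than $y$ with probability at most $2\exp(-Ny^2/2b^2)$. Apply it to each coordinate of $\bV$, at each point of a $1/N$-net of $M$ with at most $CN^{\dim M}$ points. If $y$ is a large constant times $E_1\sqrt{\log N/N}$, these probabilities add up to less than $1$. Hence for some choice of the $(g_i,r_i)$, using the $C^1$-bound between the points of the net,
\[
\Big\|\frac1N\sum_iY_i-w\Big\|_0\le C\Big(E_1\sqrt{\frac{\log N}N}+\frac{E_2}N\Big).
\]
Take $h_i(\sigma)=\exp\big((r_i+\sigma/N)\xi(g_i)\big)$. Taylor's formula gives $\|d_i-Y_i/N\|_0\le CE_2/N^2$.
\end{proof}

\begin{lem}\label{lem:step}
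There is $c_0>0$ such that the following holds when $E_2\le c_0$. For every $N\ge2$ there is a smooth path $\psi^\sigma$, $0\le\sigma\le1$, in the group generated by $\rho_0(G)$ and $\rho(G)$, with $\psi^0=\id$ and
\begin{equation}\label{eq:psi}
\|\psi^\sigma-\id\|_0\le CE_1,\quad\|\psi^\sigma-\id\|_1\le CE_2,\quad\|\psi^\sigma-\id\|_k\le C_kNE_k
\end{equation}
for all $k\ge1$. With $\psi=\psi^1$, the action $\rho'=\psi\rho\psi^{-1}$ satisfies
\begin{align}
E_0(\rho')&\le C\Big(E_1E_2+E_1\sqrt{\frac{\log N}N}+\frac{E_2}N\Big),\label{eq:low}\\
E_k(\rho')&\le C_kNE_k\qquad(k\ge1).\label{eq:high}
\end{align}
\end{lem}

\begin{proof}
Take the paths of Lemma \ref{lem:quad} and put
\[
\varphi_i^\sigma=f_{h_i(\sigma)}\circ f_{h_i(0)}^{-1},\qquad\psi^\sigma=\varphi_N^\sigma\circ\dots\circ\varphi_1^\sigma .
\]
We have
\[
\varphi_i^\sigma-\id=\big(u(h_i(\sigma),\cdot)-u(h_i(0),\cdot)\big)\circ f_{h_i(0)}^{-1}.
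\]
Therefore $\|\varphi_i^\sigma-\id\|_0\le CE_1/N$ and $\|\varphi_i^\sigma-\id\|_1\le CE_2/N$. Lemma \ref{lem:products} in Appendix 2 gives $\|\varphi_i^\sigma-\id\|_k\le C_kE_k$. The $C^1$-norms add up to at most $CE_2$ whatever $N$ is, so the same lemma gives \eqref{eq:psi}.

Next, $\psi(x)-x=\sum_id_i(x_i)$, where $x_i=f_{h_i(0)}^{-1}\varphi^1_{i-1}\cdots\varphi^1_1(x)$. The point $x_i$ is within $CE_1$ of $x$, and $\|d_i\|_1\le CE_2/N$. Replacing every $x_i$ by $x$ thus changes the sum by at most $CE_1E_2$. By Lemma \ref{lem:quad}, $\|\psi-F\|_0$ is bounded by the right side of \eqref{eq:low}. For $y=\psi(x)$, equation \eqref{eq:F} gives
\[
|h^{-1}\rho'(h)y-y|=|\psi(\rho(h)x)-h\psi(x)|\le2\|\psi-F\|_0 .
\]
This proves \eqref{eq:low}.

Finally, $g^{-1}\rho'(g)=(g^{-1}\psi g)\circ f_g\circ\psi^{-1}$. Regard the three factors as diffeomorphisms of $G\times M$ that fix the first coordinate. Lemma \ref{lem:products} gives $E_k(\rho')\le C_k(E_k+\|\psi-\id\|_k)$, and \eqref{eq:high} follows.
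\end{proof}

\section{Proof of the main theorems}

\subsection{Idea of the proofs}

Estimate \eqref{eq:high} loses no derivative, and the power of $N$ in it is the same for all $k$. So if we iterate Lemma \ref{lem:step} and $E_0$ decays like a power of $N$, interpolation gives convergence in every $C^k$. This proves Theorem \ref{thm:closed}.

For Theorem \ref{thm:ham} we use a symplectic manifold $\Sigma$ with two projections $\bs,\bt$ onto $M$. We first find a momentum map for $\rho$. This lets $G$ act on $\Sigma$, covering $\rho$ through $\bs$ and $\rho_0$ through $\bt$. A centre of mass in the fibres of $\bs$ gives an equivariant section $b$. The conjugacy $\bt\circ b$ preserves each symplectic leaf. It changes the leafwise symplectic forms by a globally defined exact form, so the path method applies. The difficulty is that $\eta(\rho)$ does not control the derivatives of the sections being averaged. The connection of Appendix 1 keeps those derivatives from affecting $\bt\circ b$.

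\subsection{Proof of Theorems \ref{thm:closed} and \ref{thm:poisson}(a)}\label{sec:iteration}

Let $t_0$ be large, with $t_0^{170}\ge\Lambda$. Put $\kappa=t_0^{-50}$ and $t_{n+1}=t_n^{4/3}$. Starting from $\rho^{(0)}=\rho$, we construct actions $\rho^{(n)}$ with values in $\cA$ such that
\begin{equation}\label{eq:ind}
E_0(\rho^{(n)})\le t_n^{-50},\qquad E_{20}(\rho^{(n)})\le t_n^{170}.
\end{equation}
Assume \eqref{eq:ind}. The interpolation inequality \eqref{eq:interp} gives
\begin{equation}\label{eq:E12}
E_1(\rho^{(n)})\le Ct_n^{-39},\qquad E_2(\rho^{(n)})\le Ct_n^{-28}.
\end{equation}
Apply Lemma \ref{lem:step} with $N=\lceil t_n^{56}\rceil$. We get a path $\psi_n^\sigma$ in $\cA$ and the action $\rho^{(n+1)}=\psi_n^1\rho^{(n)}(\psi_n^1)^{-1}$. If $t_0$ is large enough, then
\begin{align*}
E_0(\rho^{(n+1)})&\le Ct_n^{-67}\sqrt{\log t_n}\le t_n^{-200/3}=t_{n+1}^{-50},\\
E_{20}(\rho^{(n+1)})&\le Ct_n^{226}\le t_n^{680/3}=t_{n+1}^{170}.
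\end{align*}
This closes the induction.

Fix any $k\ge1$ and let $a_n=t_n^{-170}E_k(\rho^{(n)})$. By \eqref{eq:high}, $a_{n+1}\le C_kt_n^{-2/3}a_n$, so the sequence $a_n$ is bounded. Then \eqref{eq:psi} and \eqref{eq:E12} give
\[
\|\psi_n^\sigma-\id\|_0\le Ct_n^{-39},\quad\|\psi_n^\sigma-\id\|_1\le Ct_n^{-28},\quad\|\psi_n^\sigma-\id\|_k\le C_{k,\rho}\,t_n^{226},
\]
where only the last constant depends on $\rho$. Interpolating between the orders $0$ and $10j$, we obtain $\|\psi_n^\sigma-\id\|_j\le C_{j,\rho}\,t_n^{-12}$ for every $j$.

By Lemma \ref{lem:products}, the products $\Psi_n^\sigma=\psi_{n-1}^\sigma\circ\dots\circ\psi_0^\sigma$ are bounded in every $C^j$ and stay within $Ct_0^{-28}$ of the identity in $C^1$. They form a Cauchy sequence in $C^0$, hence in every $C^j$ by interpolation. All of this is uniform in $\sigma$. The limit $\Psi^\sigma$ is therefore a continuous path of diffeomorphisms starting at $\id$. It lies in $\cA$ because $\cA$ is closed. Letting $n\to\infty$ in $\Psi_n^1\rho(g)=\rho^{(n)}(g)\Psi_n^1$ gives $\Psi^1\rho(g)=\rho_0(g)\Psi^1$.

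This proves Theorem \ref{thm:closed}. The Poisson diffeomorphisms form a closed subgroup, so Theorem \ref{thm:poisson}(a) follows. \qed

\subsection{Proof of Theorem \ref{thm:ham}}\label{sec:ham}

Let $\lambda$ be a momentum map of $\rho_0$. We may assume that $\eta=\eta(\rho)$ is positive, and we take it small. All constants, including those in $O(\cdot)$, are independent of $\rho$. Let $\nabla$ be the Levi-Civita connection of $M$, which is $\rho_0$-invariant. Vectors at points at distance $O(\eta)$ are compared in a fixed finite atlas or by parallel transport along paths of length $O(\eta)$. These comparisons differ by factors $I+O(\eta)$. For a diffeomorphism $f$ and a covector $a$ we write $f_*a=(df^T)^{-1}a$.

\subsubsection{The symplectic realization}
We use the following part of the existence theorem for local symplectic groupoids \cite{Karasev,CDW}. \emph{Every Poisson manifold $M$ is a Lagrangian submanifold of a symplectic manifold $(\Sigma,\Omega)$ that has two submersive retractions $\bs,\bt:\Sigma\to M$, where $\bt$ is Poisson, $\bs$ is anti-Poisson, and $\ker d\bs$ is the symplectic orthogonal of $\ker d\bt$.}

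We choose the sign of $\Omega$ so that $i_{X_H}\Omega=dH$. We shrink $\Sigma$ to a small disc bundle with projection $\bs$. By the relative Poincar\'e lemma, $\Omega=d\Theta$ for a $1$-form $\Theta$ that vanishes at the points of $M$.

Define isomorphisms $R:\bt^*T^*M\to\ker d\bs$ and $L:\bs^*T^*M\to\ker d\bt$ by
\[
i_{Ra}\Omega=\bt^*a,\qquad i_{La}\Omega=-\bs^*a .
\]
Then $d\bt\circ R=\pi$ and $d\bs\circ L=\pi$. The maps $h\mapsto R\,dh$ and $h\mapsto L\,dh$ are Lie algebra morphisms with commuting images. Since $M$ is Lagrangian, at its points we have $La+Ra=\pi a\in TM$. If $\Phi$ preserves $\Omega$ and $\bt\circ\Phi=f\circ\bt$, then
\begin{equation}\label{eq:nat}
d\Phi(Ra)=R(f_*a).
\end{equation}

\subsubsection{Circle actions}

\begin{lem}\label{lem:circle}
Fix $\xi\in\fg$ with $\exp\xi=e$, and let $X$ be the corresponding generator of $\rho$. There is a function $\mu_\xi$ with $X=X_{\mu_\xi}$ and $\|d\mu_\xi-d\lambda_\xi\|_0=O(\eta)$ such that the time-one map of $L\,d\mu_\xi+R\,d\lambda_\xi$ is the identity on a neighbourhood of $M$ independent of $\rho$.
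\end{lem}

\begin{proof}
We drop the index $\xi$. Let $\rho^r$ and $\rho_0^r$ be the $1$-periodic flows of $X$ and $X_\lambda$, and put $f_r=\rho_0^{-r}\rho^r$. Fix a small $\delta>0$ and assume $\eta\ll\delta$. For $x\in M$ and $a\in T_x^*M$ with $|a-d\lambda(x)|\le\delta$, put
\[
y_r=f_r(x),\qquad k_r=(f_r)_*a-d\lambda(y_r),\qquad v=X(x)-\pi a .
\]
Since $f_r$ is Poisson,
\begin{equation}\label{eq:y}
\dot y_r=df_r(X(x))-X_\lambda(y_r)=\pi k_r+df_r(v).
\end{equation}

In a chart around $x$, regard $k_r$ as a $1$-form with constant coefficients, and solve
\begin{equation}\label{eq:gamma}
\dot\gamma_r=Rk_r,\qquad\gamma_0=x
\end{equation}
in $\bs^{-1}(x)$. We have $k_r=a-d\lambda(x)+O(\eta)$ and $\partial_ak_r=I+O(\eta)$. Hence $\partial_a\gamma_1=R_x+O(\delta)$, and $\gamma_1=x+O(\eta)$ when $a=d\lambda(x)$. By the inverse function theorem, exactly one $a$ in the $\delta$-ball gives $\gamma_1=x$. It depends smoothly on $x$ and equals $d\lambda(x)+O(\eta)$.

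For this $a$, the difference $z_r=y_r-\bt(\gamma_r)$ vanishes at $r=0$ and $r=1$. By \eqref{eq:y},
\[
\dot z_r=v+O(\eta|v|)+O(\eta|z_r|).
\]
Gronwall's lemma gives $0=z_1=v+O(\eta|v|)$. So $v=0$ and $z_r\equiv0$. Thus $\bt(\gamma_r)=y_r$, and \eqref{eq:gamma} involves $k_r$ only at $y_r$, where no chart is needed to define it. By uniqueness, $a$ does not depend on the chart.

We have found a $1$-form $a$ with $\pi a=X$, and a loop $\gamma_r:M\to\Sigma$ of sections of $\bs$ with $\bt\circ\gamma_r=f_r$. Cartan's formula gives
\[
0=\gamma_1^*\Theta-\gamma_0^*\Theta=\int_0^1(a-f_r^*d\lambda)\,dr+d\int_0^1\Theta(\dot\gamma_r)\,dr .
\]
Therefore $a=d\mu$ with $\mu=\int_0^1\big(\lambda\circ f_r-\Theta(\dot\gamma_r)\big)dr$.

The field $Z=L\,d\mu+R\,d\lambda$ is within $O(\eta)$ of the fixed field $L\,d\lambda+R\,d\lambda$, which is tangent to $M$. Its flow $\Phi_r$ therefore exists for $|r|\le1$ on a fixed neighbourhood of $M$. It preserves $\Omega$ and satisfies $\bt\circ\Phi_r=\rho_0^r\circ\bt$. Along $M$ we have $X-Z=R(d\mu-d\lambda)$. By \eqref{eq:nat}, and because $\mu$ and $\lambda$ are invariant under their own flows,
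\[
\frac d{dr}\Phi_{-r}(\rho^rx)=d\Phi_{-r}\big(R(d\mu-d\lambda)\big)=Rk_r .
\]
So $\Phi_{-r}(\rho^rx)=\gamma_r(x)$, and $\Phi_1$ fixes $M$ pointwise. By \eqref{eq:nat}, $\Phi_1$ preserves every field $R\,dh$. Short trajectories of these fields starting on $M$ fill a fixed neighbourhood of $M$, and there $\Phi_1=\id$.
\end{proof}

\subsubsection{The action on $\Sigma$}\label{sec:lift}
After passing to a finite cover, $G=\T^d\times G'$ with $G'$ simply connected. Choose a basis $(\xi_j)$ of $\fg$ with $\exp\xi_j=e$ whose first $d$ elements generate the lattice of $\T^d$. Apply Lemma \ref{lem:circle} to each $\xi_j$, and define $\mu_\xi$ for all $\xi$ by linearity.

Let $j\le d$. Since $\xi_j$ is central, $\{\mu_{\xi_j},\mu_\xi\}$ is a Casimir, so it is constant on each orbit of $X_{\mu_{\xi_j}}$. It is also the derivative of $\mu_\xi$ along these closed orbits, so it vanishes. Thus $\mu_{\xi_j}$ is $\rho$-invariant.

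Now replace $\mu_\xi$ by $\int_G\mu_{\Ad_g\xi}\circ\rho(g)\,dg$. This makes $\mu$ an equivariant momentum map for $\rho$ and does not change $\mu_{\xi_1},\dots,\mu_{\xi_d}$. Because $\lambda_{\Ad_g\xi}\circ\rho(g)=\lambda_\xi\circ f_g$, we still have $d\mu-d\lambda=O(\eta)$.

The fields $Z_\xi=L\,d\mu_\xi+R\,d\lambda_\xi$ define an action of $\fg$ on $\Sigma$, which we integrate near $M$. A path $g_r$ in $G$ starting at $e$ gives the equation $\dot\gamma_r=-Z_{\dot g_rg_r^{-1}}(\gamma_r)$. For paths of bounded length, Gronwall's lemma gives
\begin{equation}\label{eq:dist}
\dist(\gamma_r,M)\le C\big(\dist(\gamma_0,M)+\eta\big),
\end{equation}
so the solutions exist for $\gamma_0$ in a fixed neighbourhood of $M$. Since $Z$ is a Lie algebra morphism, the endpoint $\gamma_1$ is unchanged by homotopies with fixed ends through such paths. By compactness of $G$, homotopic paths of bounded length are homotopic through paths of bounded length, and loops of bounded length represent finitely many elements of $\pi_1(G)$. The $d$ generating loops act trivially, by Lemma \ref{lem:circle}. So, among paths of length at most $2\diam G+1$, the endpoint $\gamma_1$ depends only on $g_1$ and $\gamma_0$.

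We obtain maps $\Phi_g$, defined on a fixed neighbourhood of $M$ and smooth in $g$, which satisfy near $M$
\[
\Phi_g\Phi_h=\Phi_{gh},\quad\Phi_g^*\Omega=\Omega,\quad\bs\circ\Phi_g=\rho(g)\circ\bs,\quad\bt\circ\Phi_g=\rho_0(g)\circ\bt .
\]
Put $c_g(x)=\Phi_{g^{-1}}(\rho(g)x)$. This is a section of $\bs$, and
\begin{equation}\label{eq:c}
\bt\circ c_g=f_g,\quad c_g^*\Omega=0,\quad\dist(c_g(x),x)=O(\eta),\quad\Phi_h\circ c_g=c_{gh^{-1}}\circ\rho(h).
\end{equation}

\subsubsection{The centre of mass}
Let $b$ be any section of $\bs$. Put $\varphi=\bt\circ b$ and $B=b^*\Omega$, and regard $B$ as the map $v\mapsto i_vB$. For $p\in T_x^*M$ the vector $db(\pi p)-Lp$ lies in $\ker d\bs$. So we can define $A_b:T^*_xM\to T^*_{\varphi(x)}M$ by
\begin{equation}\label{eq:A}
db(\pi p)=Lp+RA_bp .
\end{equation}
Contracting with $\Omega$ and pulling back by $b$, we get
\begin{equation}\label{eq:B}
I+B\pi=d\varphi^TA_b .
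\end{equation}
In particular $A_{c_g}=(df_g^T)^{-1}=I+O(\eta)$.

\begin{lem}\label{lem:mass}
There is a smooth family of sections $b_\sigma$, $0\le\sigma\le1$, such that $b_0$ is the inclusion, $\Phi_h\circ b_1=b_1\circ\rho(h)$ for all $h\in G$, and
\[
\dist(b_\sigma(x),x)=O(\eta),\qquad A_{b_\sigma}=I+O(\eta),\qquad d(\bt\circ b_\sigma)=I+O(\eta).
\]
\end{lem}

\begin{proof}
Choose $\eps\in(0,1]$ so small that $\eps\sup_g\|dc_g\|_0\le\eta$. This number depends on $\rho$, but no constant will depend on it. Put $\Pi a=(\pi a,\eps a)$, and let $q$ be the tensor of Lemma \ref{lem:q} in Appendix 1. Consider the equations
\begin{equation}\label{eq:geod}
\dot\gamma=Ra,\qquad\nabla_ra=-q(a,a),\qquad a_r\in T^*_{\bt(\gamma_r)}M .
\end{equation}
They define the geodesics of a connection on each fibre of $\bs$. By \eqref{eq:nat} and the $\rho_0$-invariance of $\nabla$ and $q$, the maps $\Phi_h$ send geodesics to geodesics and preserve $|a|$.

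\emph{Existence.} A vector $Rp$ tangent to a fibre projects to $\pi p$. So, by Lemma \ref{lem:q}(i), the Christoffel symbols in fixed coordinates on a fibre are bounded in $C^1$, uniformly in $\eps$. Hence there is a fixed $\delta>0$ such that any two points $\gamma,\gamma'$ in the $\delta$-ball of a fibre are joined by a unique short geodesic. Its initial velocity $\ell(\gamma,\gamma')$ satisfies
\[
|\ell|\le C|\gamma'-\gamma|,\qquad\partial_\gamma\ell=-I+O(|\gamma'-\gamma|).
\]
Let $\nu_\sigma$ be $(1-\sigma)$ times the Dirac mass at $e$ plus $\sigma$ times the Haar measure. For small $\delta$ and $\eta\ll\delta$, the map
\[
\gamma\mapsto\gamma+\int_G\ell(\gamma,c_g(x))\,d\nu_\sigma(g)
\]
is a contraction of the $\delta$-ball in $\bs^{-1}(x)$, and it moves $x$ by $O(\eta)$. Let $b_\sigma(x)$ be its fixed point. It is smooth in $(\sigma,x)$ and within $O(\eta)$ of $x$. It is characterized by the equation $\int a_0\,d\nu_\sigma=0$, where $(\gamma_r,a_r)$ is the short geodesic from $b_\sigma(x)$ to $c_g(x)$. Clearly $b_0=c_e$ is the inclusion. The equivariance of $b_1$ follows from uniqueness, \eqref{eq:dist} and \eqref{eq:c}.

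\emph{Variation.} Let $x$ move with a parameter $\tau$ and velocity $v$. Along the geodesic from $b_\sigma(x)$ to $c_g(x)$ we have $|a|=O(\eta)$. Fix, independently of $\rho$, a bundle map $\theta:T\Sigma\to\bt^*T^*M$ with $\theta R=I$. Put
\[
J=\partial_\tau\gamma,\qquad Y=d\bt(J),\qquad\zeta=\theta(J),\qquad\beta=\nabla_\tau a .
\]
Since $d\bs(J)=v$, we have $|J|\le C(|\zeta|+|v|)$. Differentiating \eqref{eq:geod} gives
\begin{align}
\nabla_rY&=\pi\beta+(\nabla_Y\pi)a,\label{eq:J1}\\
\nabla_r\zeta&=\beta+(d^\nabla\theta)(\dot\gamma,J)=\beta+O(\eta|J|),\label{eq:J2}\\
\nabla_r\beta&=-2q(a,\beta)-(\nabla_Yq)(a,a)+O(\eta^2|Y|).\label{eq:J3}
\end{align}
The last term comes from the curvature of $\nabla$. Differentiating the equation that defines $b_\sigma$ gives $\int\beta_0\,d\nu_\sigma=0$.

We shall use the following observation twice. Suppose that fields $U,U'$ along these geodesics satisfy, for some $m\ge0$,
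\begin{equation}\label{eq:sys}
\nabla_rU=U'+O\big(\eta(|U|+m)\big),\qquad\nabla_rU'=O\big(\eta(|U|+|U'|)\big).
\end{equation}
Suppose also that $U_0$ is independent of $g$, that $\int U_0'\,d\nu_\sigma=0$, and that $U_1=U_*+O(\eta m)$ for a fixed $U_*$ of norm $m$. Then $U_0=U_*+O(\eta m)$. Indeed, Gronwall's lemma gives
\[
U_1=U_0+U_0'+O\big(\eta(|U_0|+|U_0'|+m)\big).
\]
This shows first that $|U_0'|\le C(|U_0|+m)$. Integrating over $g$ then gives $U_*=U_0+O(\eta(|U_0|+m))$, as required.

\emph{The estimate of $A_{b_\sigma}$.} Take $v=\pi p$ and write $J=Lp+RU$. Then $U=\zeta-\theta Lp$ and $Y=\pi U$. Also $\nabla_r(\theta Lp)=O(\eta|p|)$. By \eqref{eq:J2}, \eqref{eq:J3} and Lemma \ref{lem:q}(i), the system \eqref{eq:sys} holds with $U'=\beta$ and $m=|p|$. Since $U_1=A_{c_g}p=p+O(\eta|p|)$, we get $A_{b_\sigma}p=U_0=p+O(\eta|p|)$.

\emph{The estimate of $d(\bt\circ b_\sigma)$.} Let $v$ be arbitrary, and take $U=(Y,\eps\zeta)$, $U'=\Pi\beta$ and $m=|v|$. The first equation of \eqref{eq:sys} follows from \eqref{eq:J1} and \eqref{eq:J2}. By \eqref{eq:J3},
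\begin{align*}
\nabla_rU'={}&\big((\nabla_{\pi a}\pi)\beta-2\pi q(a,\beta),\ -2\eps q(a,\beta)\big)\\
&-\Pi(\nabla_Yq)(a,a)+O(\eta^2|Y|).
\end{align*}
The three parts of Lemma \ref{lem:q} now give the second equation of \eqref{eq:sys}. By the choice of $\eps$,
\[
U_1=\big(df_g(v),\ \eps\,\theta\,dc_g(v)\big)=(v,0)+O(\eta|v|).
\]
Hence $d(\bt\circ b_\sigma)v=Y_0=v+O(\eta|v|)$.
\end{proof}

\subsubsection{The path method}
By Lemma \ref{lem:mass}, the maps $\varphi_\sigma=\bt\circ b_\sigma$ are diffeomorphisms, and $\varphi_1\rho(g)=\rho_0(g)\varphi_1$. By \eqref{eq:B}, the forms $B_\sigma=b_\sigma^*\Omega$ satisfy $B_\sigma\pi=O(\eta)$.

The form $B_1$ is $\rho$-invariant. For the generators of $\rho$ we have $db_1(\xi_M)=Z_\xi$, so $i_{\xi_M}B_1=d(\lambda_\xi\circ\varphi_1-\mu_\xi)$. The Lie derivatives of $b_1^*\Theta$ along the $\xi_M$ are therefore exact, with primitives linear in $\xi$. Integrating these primitives along one-parameter subgroups and then over $G$, we find that the $\rho$-average of $b_1^*\Theta$ is $b_1^*\Theta+dh$ for a smooth function $h$. Put
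\[
\alpha_\sigma=b_\sigma^*\Theta+\sigma\,dh,\qquad V_{\sigma,\tau}=-\pi(I+\tau B_\sigma\pi)^{-1}\alpha_\sigma\qquad(0\le\tau\le1).
\]
Let $m_{\sigma,\tau}$ be the flow of $V_{\sigma,\tau}$ in the time $\tau$, and let $\psi_\sigma=\varphi_\sigma\circ m_{\sigma,1}$. Then $\psi_0=\id$. The field $V_{1,\tau}$ is $\rho$-invariant, so $\psi_1\rho(g)=\rho_0(g)\psi_1$.

It remains to show that $\psi_\sigma$ is a Hamiltonian isotopy. Let $S$ be a symplectic leaf, with the form $\omega$ given by $i_{\pi a}\omega=a|_S$. The flows $m_{\sigma,\tau}$ preserve $S$. The fibres of $\bs$ are connected, so $\bt$ maps $\bs^{-1}(S)$ to $S$. The tangent spaces of $\bs^{-1}(S)$ are spanned by the images of $L$ and $R$, and contracting with these shows that $\Omega=\bt^*\omega-\bs^*\omega$ there.

We now work on $S\times[0,1]$, with $\sigma$ as the last coordinate. We regard $b,\varphi,\psi$ as maps defined on this product, $m_\tau$ as a flow on it, and $\alpha$ as a $1$-form on it. Then $\alpha=b^*\Theta+d(\sigma h)-j\,d\sigma$, where $j=\Theta(\partial_\sigma b_\sigma)+h$. The closed forms $\omega_\tau=\omega+\tau\,d\alpha$ thus satisfy
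\[
\omega_1=\varphi^*\omega+d\sigma\wedge dj .
\]
We have $d\alpha=B_\sigma+d\sigma\wedge\partial_\sigma\alpha_\sigma$, and $i_V(\omega+\tau B_\sigma)=-\alpha_\sigma$ on $S$. Hence
\[
i_V\omega_\tau+\alpha=-k_\tau\,d\sigma,\qquad k_\tau=\tau\,(\partial_\sigma\alpha_\sigma)(V_{\sigma,\tau}).
\]
It follows that $\frac d{d\tau}m_\tau^*\omega_\tau=d\sigma\wedge d(k_\tau\circ m_\tau)$. Integrating in $\tau$ gives
\[
\psi^*\omega=\omega+d\sigma\wedge dH,\qquad H=\int_0^1k_\tau\circ m_\tau\,d\tau-j\circ m_1 .
\]
The function $H$ is smooth on all of $M\times[0,1]$ and does not depend on $S$. Contracting with $\partial_\sigma$ shows that on every leaf $\psi_\sigma$ is generated by the Hamiltonian $H_\sigma\circ\psi_\sigma^{-1}$. This proves Theorem \ref{thm:ham}. \qed

\subsection{Proof of Theorem \ref{thm:semilocal}}

\emph{Case} (a). Choose a compact invariant neighbourhood $D\subset U$ of $K$ with smooth boundary. The action $\rho_0$ extends to the double $\hat D$ of $D$. Embed $\hat D$ equivariantly in a representation, with nearest-point retraction $\mathrm{pr}$. Let $\chi$ be a cut-off function supported in the interior of $D$ and equal to $1$ near $K$. Define $w$ on the support of $\chi$ as in Section \ref{sec:words}. Then $\hat F=\mathrm{pr}\circ(\id+\chi w)$ is a diffeomorphism of $\hat D$ that is $C^{20}$-close to the identity. The action $\hat\rho=\hat F^{-1}\rho_0\hat F$ is $C^{20}$-close to $\rho_0$. By \eqref{eq:F}, it agrees with $\rho$ on the $r_0$-neighbourhood of $K$, for a fixed $r_0>0$.

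Run the iteration of Section \ref{sec:iteration} for $\hat\rho$. Suppose that all the maps $\rho^{(n)}(g)$ are Poisson on the $r_n$-neighbourhood of $K$. The map $\psi_n^1$ is a product of maps $f_g^{\pm1}$, and all its partial products move points by at most $Ct_n^{-39}$. So $\psi_n^1$ and all the $\rho^{(n+1)}(g)$ are Poisson on the neighbourhood of radius $r_{n+1}=r_n-C't_n^{-39}$. For large $t_0$, the limit $\Psi^1$ is Poisson on the $r_0/2$-neighbourhood and moves points by less than $r_0/4$. Take for $\psi$ its inverse on the $r_0/4$-neighbourhood.

\emph{Case} (b). In Section \ref{sec:ham} every primitive is given by an explicit integral. Up to the definition of $V_{\sigma,\tau}$, each construction at a point $x$ uses the data only within $O(\eta)$ of the orbit $\rho_0(G)x$. These constructions can therefore be carried out on a fixed finite sequence of shrinking invariant neighbourhoods of $K$.

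It remains to bound the flow of $V_{\sigma,\tau}$. Since $\Theta$ vanishes along $M$, equation \eqref{eq:A} gives $(b_\sigma^*\Theta)(\pi p)=O(\eta|p|)$. The same holds for the $\rho$-average of $b_1^*\Theta$, because the maps $\rho(g)$ are Poisson and have bounded derivatives. So $\pi\alpha_\sigma=O(\eta)$. As $\pi B_\sigma=(B_\sigma\pi)^T$, we get
\[
V_{\sigma,\tau}=-(I+\tau\pi B_\sigma)^{-1}\pi\alpha_\sigma=O(\eta).
\]
Thus $\psi_1$ and its inverse are defined on a fixed neighbourhood of $K$, and we take $\psi=\psi_1^{-1}$.

Finally, let $\fg$ be semisimple, so that we may take $G$ simply connected. The integration argument of Section \ref{sec:lift} turns a Poisson map $\mu$ into a local action on a slightly smaller neighbourhood, with $\eta=O(\|\mu-\lambda\|_2)$. We apply case (b) and conclude as in Corollary \ref{cor:moment}. \qed

\section{Non-rigid actions}

\subsection{Proof of Theorem \ref{thm:poisson}(b)}

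We let $G$ act through its group of components $\Gamma$, which has order $m\ge2$. This group permutes the coordinates of the connected torus
\[
T=\Big\{x\in(\R/\Z)^\Gamma:\ \sum_\gamma x_\gamma=0\Big\}.
\]
Let $\rho_0$ be the resulting action on $M=T\times S^1\times\T^2$, whose points we write $(x,z,\theta)$. Put
\[
h(x)=\sum_\gamma(1-\cos2\pi x_\gamma),\qquad p=\Big(\frac1m,\dots,\frac1m,\frac1m-1\Big)\in\R^\Gamma .
\]
Then $h$ is invariant, $h(p)>0$, and $p-gp\in\Z^\Gamma$ for all $g$.

Choose disjoint open intervals $I_n\subset S^1$. Choose nonzero functions $\chi_n,\tilde\chi_n\ge0$ supported in $I_n$, with $\tilde\chi_n=1$ on the support of $\chi_n$. Let $k_n$ be multiples of $m$ so large that $\tilde\chi_n/k_n\to0$ in $C^\infty$. Let $\eps_n>0$ be so small that
\[
F(x,z)=1+\sum_{n\ge1}\eps_n\chi_n(z)h(k_nx)
\]
converges in $C^\infty$. The tensor $F\,\partial_{\theta_1}\wedge\partial_{\theta_2}$ is a regular $\rho_0$-invariant Poisson structure. Its leaves are the tori $\{(x,z)\}\times\T^2$, of area $1/F(x,z)$.

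The formula
\[
\rho_n(g)(x,z,\theta)=\big(gx+\tilde\chi_n(z)(p-gp)/k_n,\ z,\ \theta\big)
\]
defines an action, namely the conjugate of $\rho_0$ by the translation $x\mapsto x+\tilde\chi_n(z)p/k_n$. Clearly $\rho_n\to\rho_0$ in $C^\infty$. To see that $\rho_n$ preserves $F$, there are three cases. If $z\notin I_n$, then $\rho_n=\rho_0$. If $z\in I_n$ and $\chi_n(z)=0$, then $F=1$. If $\chi_n(z)>0$, then $k_nx$ is sent to $g(k_nx)$. So $\rho_n$ is a Poisson action.

At a fixed point of $\rho_0$ all coordinates of $x$ are equal, so $mx=0$ and $F=1$. Thus every fixed point of $\rho_0$ lies on a leaf of area $1$. If $\chi_n(z)>0$, then $\rho_n$ fixes $(p/k_n,z,\theta)$, which lies on a leaf of area less than $1$. A Poisson diffeomorphism preserves the areas of leaves, so it cannot conjugate $\rho_n$ to $\rho_0$. \qed

\subsection{Proof of Proposition \ref{prop:C0}}

On $\R^4\times S^1$, with coordinates $(x,y,z,c,s)$, consider the Poisson bracket
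\[
\{x,y\}=2z^3,\qquad\{y,z\}=x,\qquad\{z,x\}=y,
\]
with Casimirs $c$, $s$ and $x^2+y^2+z^4$. It restricts to the compact hypersurface
\[
M=\{x^2+y^2+z^4+c^2=1\}.
\]
The function $\lambda=z$ generates the circle action $\rho_0$ that rotates the $(x,y)$-plane. For $|c|<1$ put $a=(1-c^2)^{1/4}$ and
\[
N=\Big(\frac x{\sqrt{a^2+z^2}},\ \frac y{\sqrt{a^2+z^2}},\ z\Big).
\]
This is a diffeomorphism from the leaf over $(c,s)$ onto the sphere of radius $a$ in $\mathfrak{so}(3)^*$. It preserves $z$ and the polar angle, so it is symplectic.

Let $n_j:[-1,1]\times S^1\to S^2$ be a smooth map of degree one, equal to the north pole outside a compact subset of $(1-1/j,1)\times S^1$. The function $\mu_j=\langle n_j(c,s),N\rangle$ equals $z$ near $c=\pm1$, so it is smooth on $M$. It generates a circle action $\rho_j$, which rotates each sphere about the axis $n_j(c,s)$. The leaves on which $\mu_j\ne\lambda$ shrink to points as $j\to\infty$. Hence $\mu_j\to\lambda$ and $\rho_j\to\rho_0$ uniformly.

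Suppose that a Hamiltonian isotopy $\psi_\sigma$ satisfies $\psi_1\rho_0\psi_1^{-1}=\rho_j$. It preserves each leaf, and $\mu_j\circ\psi_1-\lambda$ is constant on each leaf. So $\psi_1$ sends the point $P=(0,0,a,c,s)$, where $\lambda$ is largest on the leaf, to the point where $\mu_j$ is largest. Thus
\[
n^\sigma(c,s)=N(\psi_\sigma(P))/a\qquad(|c|<1)
\]
is a homotopy from the constant map to $n_j$. Along the trajectories we have $|z|\le a$ and
\[
|\dot x|+|\dot y|\le C(|x|+|y|+a^3),\qquad|\dot z|\le C(|x|+|y|).
\]
Hence $\psi_\sigma(P)=P+O(a^3)$, and $n^\sigma$ tends uniformly to the north pole as $c\to\pm1$. So the homotopy extends to $[-1,1]\times S^1$ and is constant on the boundary. This contradicts $\deg n_j=1$. \qed

\section{Appendix 1: A connection adapted to the Poisson tensor}

Let $(M,\pi)$ be a Poisson manifold with a Riemannian metric. For $0<\eps\le1$ put $\Pi a=(\pi a,\eps a)$.

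\begin{lem}\label{lem:q}
There is a smooth symmetric tensor $q:T^*M\otimes T^*M\to T^*M$, invariant under all Poisson isometries, such that
\begin{itemize}
\item[(i)] $|q|\le C$ and $|\nabla_{\pi p}q|\le C|p|$ for all covectors $p$;
\item[(ii)] $|\Pi\circ\nabla_vq|\le C|v|$ for all vectors $v$;
\item[(iii)] $|(\nabla_{\pi a}\pi)\beta-2\pi q(a,\beta)|\le C|a|\,|\Pi\beta|$ for all covectors $a,\beta$.
\end{itemize}
The constant $C$ is uniform on compact sets and independent of $\eps$.
\end{lem}

\begin{proof}
Let $T(a,\beta)$ be the covector $v\mapsto\langle\beta,(\nabla_v\pi)a\rangle$. It is skew in $a$ and $\beta$. Apply $[X_h,X_k]=X_{\{h,k\}}$ to functions whose Hessians vanish at a given point. This gives
\begin{equation}\label{eq:jacobi}
(\nabla_{\pi a}\pi)\beta-(\nabla_{\pi\beta}\pi)a=\pi T(a,\beta).
\end{equation}
Identify $TM$ with $T^*M$, and put
\[
P=\eps^2-\pi^2,\qquad S=P\otimes1+1\otimes P,
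\]
\[
W=(P\otimes1-1\otimes P)S^{-1},\qquad q=\tfrac12\,T\circ W .
\]
Since $P=\Pi^T\Pi$ is positive definite, $q$ is smooth. It is clearly invariant.

At a given point, take an orthonormal basis with $Pe_i=\delta_i^2e_i$, so that $\delta_i=|\Pi e_i|\ge\eps$. Then
\[
q(e_i,e_j)=\frac12\,\frac{\delta_i^2-\delta_j^2}{\delta_i^2+\delta_j^2}\,T(e_i,e_j),
\]
so $q$ is symmetric and bounded. By \eqref{eq:jacobi} and $\eps\le\delta_i$,
\begin{equation}\label{eq:T}
|\Pi T(e_i,e_j)|\le C(\delta_i+\delta_j).
\end{equation}
Using \eqref{eq:jacobi} again,
\[
(\nabla_{\pi e_i}\pi)e_j-2\pi q(e_i,e_j)=(\nabla_{\pi e_j}\pi)e_i+\frac{2\delta_j^2}{\delta_i^2+\delta_j^2}\,\pi T(e_i,e_j)=O(\delta_j).
\]
This proves (iii).

Denote a covariant derivative by a dot. We have $2\dot q=\dot TW+T\dot W$. The first term is bounded, and
\[
\dot W=2S^{-1}(\dot P\otimes P-P\otimes\dot P)S^{-1}.
\]
The two terms of $\dot W$ are treated in the same way. The first sends $e_k\otimes e_j$ to $2\sum_iw_{ikj}\,e_i\otimes e_j$, where
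\[
w_{ikj}=\frac{\dot P_{ik}\,\delta_j^2}{(\delta_i^2+\delta_j^2)(\delta_k^2+\delta_j^2)},\qquad\dot P=-\dot\pi\pi-\pi\dot\pi .
\]

In an arbitrary direction $v$ we have $|\dot P_{ik}|\le C|v|(\delta_i+\delta_k)$. Since $(\delta_i+\delta_k)\delta_j\le(\delta_i+\delta_j)(\delta_k+\delta_j)$, it follows that $(\delta_i+\delta_j)|w_{ikj}|\le C|v|$. Together with \eqref{eq:T}, this proves (ii).

In a direction $\pi p$, equation \eqref{eq:jacobi} shows that $\dot\pi=Q\pi+\pi Q'$ with $|Q|,|Q'|\le C|p|$. Hence $|\dot P_{ik}|\le C|p|(\delta_i^2+\delta_k^2)$. Since $(\delta_i^2+\delta_k^2)\delta_j^2\le(\delta_i^2+\delta_j^2)(\delta_k^2+\delta_j^2)$, we get $|w_{ikj}|\le C|p|$. This proves (i).
\end{proof}

\section{Appendix 2: Products of diffeomorphisms}

We use three standard estimates; see \cite[Appendix A]{Hormander} or \cite[II.2]{Hamilton}. On a compact manifold,
\begin{equation}\label{eq:interp}
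\|v\|_j\le C_k\|v\|_0^{1-j/k}\|v\|_k^{j/k}\qquad(0\le j\le k).
\end{equation}
For compactly supported maps $v,w$ of $\R^n$ and $k\ge1$,
\begin{align}
\|v\circ(\id+w)\|_k&\le C_k\big(\|v\|_k+\|v\|_1\|w\|_k\big)&&\text{if }\|w\|_1\le1,\label{eq:comp}\\
\|(\id+v)^{-1}-\id\|_k&\le C_k\|v\|_k&&\text{if }\|v\|_1\text{ is small}.\label{eq:inv}
\end{align}

\begin{lem}\label{lem:products}
Let $X$ be a compact submanifold of $\R^n$. There is $c>0$ such that any maps $\varphi_1,\dots,\varphi_N:X\to X$ with $\sum_i\|\varphi_i-\id\|_1\le c$ are diffeomorphisms and satisfy, for $k\ge1$,
\[
\|\varphi_i^{-1}-\id\|_k\le C_k\|\varphi_i-\id\|_k,\qquad\|\varphi_N\circ\dots\circ\varphi_1-\id\|_k\le C_k\sum_i\|\varphi_i-\id\|_k .
\]
The constants $c$ and $C_k$ do not depend on $N$.
\end{lem}

\begin{proof}
Extend $v_i=\varphi_i-\id$ to $\R^n$ by a fixed retraction and a fixed cut-off function. This changes the norms by bounded factors, so we may work in $\R^n$. The first inequality is then \eqref{eq:inv}.

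Write $\varphi_i\circ\dots\circ\varphi_1=\id+w_i$. By the chain rule, $\|w_i\|_1\le1$ for all $i$ when $c$ is small. Since $w_i=w_{i-1}+v_i\circ(\id+w_{i-1})$, estimate \eqref{eq:comp} gives
\[
\|w_i\|_k\le\big(1+C_k\|v_i\|_1\big)\|w_{i-1}\|_k+C_k\|v_i\|_k .
\]
The product of the factors $1+C_k\|v_i\|_1$ is at most $\exp(C_k\sum_i\|v_i\|_1)$, which is bounded independently of $N$.
\end{proof}

\end{document}
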